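\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\let\bar\overline

\title{Continuity, nestedness and regularity in unequal dimensional optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimal transport from dimension $m$ to dimension $n<m$, and variational problems built on it. We prove, for all $m$ and $n$, the conjecture of Chiappori, McCann and Pass that a continuous optimal map can only arise from a nested model, provided the potential indifference sets are connected (a hypothesis which cannot be removed). For curved costs we prove the converse, and show that a continuous optimal map is automatically locally Lipschitz. If $n\le 3$ or $m=n+1$, it is as smooth as the data allow. We then give a condition on the data, extending Caffarelli's contraction theorem, which guarantees nestedness and smoothness in all dimensions. It yields nested and smooth Cournot--Nash equilibria with congestion on strategy spaces of any dimension.
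\end{abstract}

\tableofcontents

\section{Introduction}
Given probability measures $\mu$ and $\nu$ on open sets $X\subseteq\R^m$ and $Y\subseteq\R^n$, with $m>n$, we consider the optimal transport problem
\begin{equation}\label{ot}
\mathcal T_c(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\int c(x,y)\,d\gamma(x,y),
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings, together with the functionals
\begin{equation}\label{J}
\mathcal J(\mu,\nu)=\mathcal T_c(\mu,\nu)+\mathcal F(\nu)+\mathcal G(\mu).
\end{equation}
These arise in matching markets and in Cournot--Nash games \cite{BC}, where an agent typically has more characteristics than a strategy has parameters.

For $m=n$, conditions on the cost and the domains ensure that the optimal map $T$ is smooth for all smooth positive densities \cite{Ca92,MTW}. Pass \cite{Pass} showed that nothing of this kind holds for $m>n$, unless the cost essentially factors through an $n$-dimensional space. Regularity must therefore depend on the triple $(c,\mu,\nu)$. Chiappori, McCann and Pass \cite{CMP} introduced a condition on this triple, called \emph{nestedness}, under which \eqref{ot} can be solved almost explicitly when $n=1$. McCann and Pass \cite{MP} extended it to all $n$, as the condition which makes their non-local Monge--Amp\`ere type equation local. Nenna and Pass \cite{NP} then showed that minimizers of \eqref{J} are nested in several situations.

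These works leave three basic questions open.

The first is whether nestedness is \emph{necessary} for the continuity of $T$. This was suggested in \cite{CMP} and is recorded as a conjecture in \cite{NP}. It was proved in \cite{MP} assuming that both Kantorovich potentials are already of class $C^2$.

The second is whether nested solutions are \emph{smooth}. For $n=1$ the local equation is an ordinary differential equation, analyzed in \cite{CMP,MP}. For $n\ge2$, it is shown in \cite{MP} that $C^{2,\alpha}$ regularity can be bootstrapped, but second order smoothness and uniform ellipticity are posed there as open problems. One obstacle is that the operator is an average of Monge--Amp\`ere operators, and need not be concave. Non-concave uniformly elliptic equations can have non-classical solutions \cite{NV}.

The third is how to \emph{verify} nestedness when $n\ge2$. The criteria of \cite{Pass,CMP,NP,NP2,HOP} for fixed marginals or for congestion compare the masses lying between level sets, and need $n=1$. For $n\ge 2$, the result of \cite{NP} covers functionals without congestion, for which the optimality condition expresses the potential directly in terms of smooth data.

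\paragraph{Main results.}
\begin{itemize}
\item Theorem \ref{thm:necessary} proves the conjecture in all dimensions: when the potential indifference sets are connected, continuity of $T$ implies nestedness.

\item Theorem \ref{thm:equivalence} treats curved costs, such as the quadratic cost with a target lying in a uniformly convex hypersurface. For these, nestedness, continuity and local Lipschitz continuity of $T$ are equivalent, with a Lipschitz bound independent of the marginals.

\item Theorem \ref{thm:smooth} shows that, for such costs, a nested solution is $C^{1,1}$ and its equation is uniformly elliptic, locally. If $n\le3$ or $m=n+1$, and in particular whenever $m\le5$, the potentials gain two full derivatives over the densities. For smooth data, $T$ is then \emph{either discontinuous or $C^\infty$}.

\item Theorem \ref{thm:criterion} gives a log-concavity condition on the data under which the model is nested and smooth, for all $m>n$. Here $X$ is a cylinder $\R^n\times Z$, and no curvature or Ma--Trudinger--Wang condition is needed.

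\item Theorem \ref{thm:CN} proves nestedness and smoothness of minimizers of \eqref{J} in the same setting, for all $n$, when $\mathcal F$ combines entropic congestion, potential and interaction terms. Corollary \ref{cor:congestion} treats congestion on either marginal and, for curved costs, settles the bootstrapping question of \cite[Section 3.4.1]{NP}.
\end{itemize}
When $n\ge4$ and $m\ge n+2$, we do not know whether the higher regularity in Theorem \ref{thm:smooth} holds. No other conclusion above has a restriction on the dimensions.

The proofs draw on several earlier ideas. Theorem \ref{thm:necessary} combines Minty's parametrization \cite{Minty} with invariance of domain. The curvature condition is a quantitative relative of the enhanced twist condition of \cite{MP}. Theorem \ref{thm:smooth} uses a version of Savin's small perturbation theorem \cite{Savin}. In codimension one it also uses convexity in the inverse Hessian, as in \cite{ALL}; see \cite{CS,Collins} for related non-concave equations. For $n=3$ we follow the scheme of Yuan's proof for the special Lagrangian equation \cite{Yuan}, with a new monotonicity argument in the indefinite case. Theorem \ref{thm:criterion} adapts the convex envelope method of Alvarez, Lasry and Lions \cite{ALL} to the non-local problem. Its closest equal dimensional predecessors are Caffarelli's contraction theorem \cite{Ca00} (see \cite{COP} for a recent proof by convex order projection) and Warren's theorem for nearly quadratic costs \cite{Warren}.

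\paragraph*{Organization of the paper.}
Section \ref{sec:nested} fixes the setting and relates continuity to nestedness. Section \ref{sec:reg} develops the regularity theory, Section \ref{sec:crit} proves the sufficient condition, and Section \ref{sec:var} applies these results to \eqref{J}. The rigidity argument for three dimensional targets is in Appendix \ref{app}.

\section{Continuity and nestedness}\label{sec:nested}
Throughout, $X$ is open and $Y$ is open and bounded. The measures have densities $\bar\mu>0$ on $X$ and $\bar\nu>0$ on $Y$. The cost $c\in C^2(\R^m\times\R^n)$ is \emph{twisted}, meaning that $D_xc(x,\cdot)$ is injective on $\bar Y$ for $x\in X$, and \emph{non-degenerate}, meaning that $D^2_{xy}c$ has rank $n$ on $\bar X\times\bar Y$. We set
$$H(x,y):=D^2_{yy}c(x,y).$$
We assume that $H\le KI$ on $X\times\operatorname{conv}\bar Y$ for some $K>0$, and that $\sup_{y\in\bar Y}|c(\cdot,y)|\in L^1(\mu)$. Both conditions are automatic for bounded $X$.

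Let $(u,v)$ be $c$-conjugate Kantorovich potentials \cite[Theorem 5.10]{Villani}. It is convenient to work with the \emph{price} $\varphi:=-v$, so that
$$u(x)=\min_{y\in\bar Y}[c(x,y)+\varphi(y)],\qquad \varphi(y)=\sup_{x\in X}[u(x)-c(x,y)].$$
The function $\varphi+\frac K2|y|^2$ is a supremum of convex functions. Thus $\varphi$ is lower semicontinuous and bounded below on $\bar Y$, and locally Lipschitz in $Y$. Let $\M(x)$ be the set of minimizers of $c(x,\cdot)+\varphi$. By the twist condition, $\M(x)$ is a single point $T(x)$ for almost every $x$, and $T$ induces the unique solution of \eqref{ot}. We call $T$ \emph{continuous} if it has a continuous representative on $X$. In that case $T(x)\in\M(x)$ for every $x$, since the graph of $\M$ is closed.

The \emph{potential indifference sets} are the $(m-n)$-dimensional manifolds
$$X_=(y,k):=\{x\in X: D_yc(x,y)=k\}.$$
Wherever $v$ is differentiable, $\partial^cv(y):=\{x:y\in\M(x)\}$ is contained in $X_=(y,Dv(y))$.

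\begin{definition}[\cite{MP,NP}]
The model $(c,\mu,\nu)$ is \emph{nested} if $\partial^cv(y)=X_=(y,Dv(y))$ for almost every $y\in Y$.
\end{definition}

For a nested model with $X$ bounded, \cite[Corollary 2]{MP} gives the local equation
\begin{equation}\label{local}
G(y,D\varphi(y),D^2\varphi(y))=\bar\nu(y)\quad\text{for a.e. }y\in Y,
\end{equation}
where
\begin{equation}\label{G}
G(y,p,Q):=\int_{X_=(y,-p)}\frac{\det(Q+H(x,y))}{\sqrt{\det(D^2_{yx}c\,D^2_{xy}c)(x,y)}}\,\bar\mu(x)\,d\mathcal H^{m-n}(x).
\end{equation}

When $n=1$, define $X_\ge(y,k)$ and $X_>(y,k)$ by replacing the equality in $X_=(y,k)$ with the corresponding inequality, and define $k(y)$ by $\mu(X_\ge(y,k(y)))=\nu((-\infty,y])$. The original condition of \cite{CMP} is
\begin{equation}\label{CMPnested}
X_\ge(y_0,k(y_0))\subseteq X_>(y_1,k(y_1))\quad\text{for all }y_0<y_1\text{ in }Y.
\end{equation}

\subsection{Nestedness is necessary for continuity}

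\begin{theorem}\label{thm:necessary}
Suppose that $T$ is continuous.
\begin{enumerate}
\item If $x_0\in X$ and $y_0=T(x_0)$, then $T\equiv y_0$ on the connected component of $X_=(y_0,D_yc(x_0,y_0))$ which contains $x_0$.
\item If the sets $X_=(y,k)$ are connected, then $(c,\mu,\nu)$ is nested.
\item If, in addition, $n=1$ and $X$ and $Y$ are connected, then \eqref{CMPnested} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the continuous map
$$F(x):=2K\,T(x)-D_yc(x,T(x))\in\R^n.$$
If $y_i=T(x_i)$ and $k_i=D_yc(x_i,y_i)$, then $y_i\in\M(x_i)$ gives
\begin{equation}\label{support}
\varphi(y)\ge\varphi(y_i)-k_i\cdot(y-y_i)-\tfrac K2|y-y_i|^2\quad\text{on }\bar Y.
\end{equation}
Adding two such inequalities yields $(F(x_1)-F(x_2))\cdot(y_1-y_2)\ge K|y_1-y_2|^2$. Hence
\begin{equation}\label{Finj}
F(x_1)=F(x_2)\quad\Longrightarrow\quad y_1=y_2\ \text{ and }\ k_1=k_2.
\end{equation}

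By non-degeneracy, we can write $x=(x',z)\in\R^n\times\R^{m-n}$ in such a way that $x'\mapsto D_yc(x',z,y)$ is injective on a product neighbourhood $N$ of $x_0=(x_0',z_0)$, for all $y$ near $y_0$. Shrink $N$ so that $T(N)$ consists of such points $y$. By \eqref{Finj}, the continuous map
$$N\ni(x',z)\mapsto(F(x',z),z)\in\R^m$$
is injective. By invariance of domain, it is open.

Consequently, for each $z$ near $z_0$ there is a point $x=(x',z)\in N$ with $F(x)=F(x_0)$. By \eqref{Finj}, $T(x)=y_0$ and $x\in X_=(y_0,k_0)$, where $k_0=D_yc(x_0,y_0)$. But $X_=(y_0,k_0)\cap N$ contains at most one point with a given $z$. So $T\equiv y_0$ on a neighbourhood of $x_0$ in $X_=(y_0,k_0)$. The set $T^{-1}(y_0)\cap X_=(y_0,k_0)$ is therefore relatively open as well as closed, which proves the first assertion.

Almost every $y\in Y$ belongs to $T(X)$ and is a point of differentiability of $v$. For such $y$,
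$$\emptyset\ne T^{-1}(y)\subseteq\partial^cv(y)\subseteq X_=(y,Dv(y)).$$
If the last set is connected, the first assertion makes these three sets equal. This proves the second assertion.

Finally let $n=1$. The interval $T(X)$ has full $\nu$ measure, so it contains $Y$. By \eqref{support}, $F(x)$ is a subgradient at $T(x)$ of the strictly convex function $\varphi+Ky^2$. Suppose the subdifferential at some $y\in Y$ is a non-trivial interval $I$. Since $F$ is open and takes a value in $I$, the open set $F^{-1}(\operatorname{int}I)$ is non-empty. We have $T\equiv y$ on it, so $\nu$ has an atom, a contradiction. Thus $v\in C^1(Y)$, and $T^{-1}(y)=X_=(y,v'(y))$ for every $y\in Y$.

It follows that $c(x,\cdot)-v$ has no critical point in $Y$ other than its minimizer $T(x)$. Its derivative therefore has the sign of $y-T(x)$. In other words,
$$X_\ge(y,v'(y))=\{T\le y\},\qquad X_>(y,v'(y))=\{T<y\}.$$
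Hence $k(y)=v'(y)$, and \eqref{CMPnested} follows.
\end{proof}

\begin{remark}
Connectedness cannot be dropped from the second assertion: the radial map from an annulus to a circle is smooth but not nested \cite{MP}. The converse also needs a hypothesis when $n\ge2$. Take Caffarelli's discontinuous map onto a dumbbell \cite{Ca92}, and add a source variable on which the cost does not depend. The resulting model is nested.
\end{remark}

\subsection{Curved costs}
We call $c$ \emph{curved} if it is smooth and, for each compact $X'\subset X$, there is $\kappa_0>0$ such that
\begin{equation}\label{curved}
\dist\big(D_xc(x,y')-D_xc(x,y),\ \operatorname{Im}D^2_{xy}c(x,y)\big)\ge\kappa_0|y'-y|^2
\end{equation}
for all $x\in X'$ and $y,y'\in\bar Y$. That is, the submanifold $D_xc(x,\bar Y)$ separates quadratically from its tangent planes.

\begin{example}\label{ex:curved}
Let $c=\frac12|x-\Phi(y)|^2$ or $c=-x\cdot\Phi(y)$, where $\Phi$ is a smooth embedding of $\bar Y$ into the boundary of a smooth uniformly convex body in $\R^m$. Then $c$ is curved. This includes the disk to arc example of \cite{NP}. The sets $X_=(y,k)$ are affine sections of $X$, so they are connected if $X$ is convex.
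\end{example}

\begin{theorem}\label{thm:equivalence}
Let $c$ be curved and let the sets $X_=(y,k)$ be connected. The following are equivalent:
\begin{enumerate}
\item $(c,\mu,\nu)$ is nested;
\item $T$ is continuous;
\item $T$ is locally Lipschitz in $X$.
\end{enumerate}
When they hold, for each compact $X'\subset X$ there is $\delta>0$ such that
\begin{equation}\label{QG}
c(x,y')+\varphi(y')\ge u(x)+\delta|y'-T(x)|^2\qquad(x\in X',\ y'\in\bar Y).
\end{equation}
Both $\delta$ and the Lipschitz constant of $T$ on $X'$ depend only on $c,X,Y$ and $X'$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:necessary}, we need only start from nestedness. Then for almost every $x$, with $y=T(x)$, we have $y\in\M(\tilde x)$ for every $\tilde x\in X_=(y,D_yc(x,y))$. Fix such an $x\in X'$ and any $y'\in\bar Y$, and put
$$R(\tilde x):=c(\tilde x,y')-c(\tilde x,y)-D_yc(\tilde x,y)\cdot(y'-y).$$
On a fixed compact neighbourhood of $X'$ we have $|DR|+|D^2R|\le C|y'-y|^2$.

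The tangent space of $X_=(y,D_yc(x,y))$ at $x$ is the orthogonal complement of $\operatorname{Im}D^2_{xy}c(x,y)$. By \eqref{curved}, it contains a unit vector $e$ with $DR(x)\cdot e\le-\kappa_0|y'-y|^2$. The implicit function theorem gives a curve $x_t$ in this level set with $|x_t-x-te|\le Ct^2$ for $0\le t\le t_0$, with uniform constants. Thus
$$R(x_t)\le R(x)-(\kappa_0t-Ct^2)|y'-y|^2\le R(x)-\delta|y'-y|^2$$
for a suitable fixed $t$. Since $D_yc(x_t,y)=D_yc(x,y)$ and $y\in\M(x_t)$,
\begin{align*}
c(x,y')-c(x,y)&\ge c(x_t,y')-c(x_t,y)+\delta|y'-y|^2\\
&\ge\varphi(y)-\varphi(y')+\delta|y'-y|^2.
\end{align*}
This is \eqref{QG} at $x$. Adding \eqref{QG} at two such points gives
$$2\delta|T(x_1)-T(x_2)|^2\le C|x_1-x_2|\,|T(x_1)-T(x_2)|.$$
So $T$ has a locally Lipschitz representative, and \eqref{QG} extends to all $x$ by continuity.
\end{proof}

\section{Regularity of nested solutions}\label{sec:reg}
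We use the following standard facts, and write $A:B=\tr(AB)$ for symmetric matrices.
\begin{itemize}
\item \emph{Jensen's lemma} \cite[Lemma A.3]{CIL}. In every neighbourhood of a strict local maximum of a semiconvex function, the set where the function is twice differentiable with non-positive Hessian has positive measure. In particular, a $C^{1,1}$ function which solves an elliptic equation almost everywhere is a viscosity solution.
\item \emph{The Evans--Krylov theorem} \cite[Theorem 6.6]{CC}. After scaling, it shows that an entire viscosity solution of a concave uniformly elliptic equation $F(D^2\psi)=0$ with quadratic growth is a quadratic polynomial.
\item \emph{Nirenberg's estimate} \cite{Nirenberg}, \cite[Chapter 12]{GT}. After scaling, it shows that a globally Lipschitz $C^{1,1}$ solution of $a:D^2w=0$ in $\R^2$, with $a$ measurable and uniformly elliptic, is affine.
\end{itemize}

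\subsection{Averages of Monge--Amp\`ere operators}
Freezing $(y,p)$ in \eqref{G} gives an operator of the form
$$G_\sigma(Q):=\int\det(Q+A)\,d\sigma(A),$$
where $\sigma$ is a finite, compactly supported measure on symmetric $n\times n$ matrices. Let $\K$ be a compact convex set of symmetric matrices. We call $(\sigma,\K)$ \emph{admissible} if
$$Q+A\ge0\quad\text{and}\quad G_\sigma(Q)>0\qquad\text{for all }Q\in\K,\ A\in\operatorname{spt}\sigma.$$
Then $G_\sigma'(Q)=\int\cof(Q+A)\,d\sigma$ is uniformly positive definite on a neighbourhood of $\K$.

Fix $0<\alpha<1$ and an admissible pair. We consider functions $\varphi$ with the following property at a point $y_0$.
\begin{itemize}
\item[(E)] Near $y_0$, $\varphi$ is $C^{1,1}$ and solves $F(y,D^2\varphi)=0$ almost everywhere. Here $F(y,Q)$ is a polynomial in $Q$ with $C^\alpha$ coefficients, and $F(y_0,\cdot)=G_\sigma-g_0$ for a constant $g_0$. Moreover, $\dist(D^2\varphi(y),\K)\to0$ as $y\to y_0$ outside a null set.
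\end{itemize}
A \emph{blow-up} of $\varphi$ at $y_0$ is a $C^1_{loc}$ limit, along a sequence $r\to0$, of
$$r^{-2}\big[\varphi(y_0+r\xi)-\varphi(y_0)-rD\varphi(y_0)\cdot\xi\big].$$
The operator $G_\sigma$ is a linear combination of minors, and minors are weakly continuous. So every blow-up $\psi$ satisfies
\begin{equation}\label{frozen}
\psi\in C^{1,1}(\R^n),\qquad D^2\psi\in\K\quad\text{and}\quad G_\sigma(D^2\psi)=g_0\quad\text{a.e.}
\end{equation}

The next lemma is a variant of Savin's theorem \cite{Savin}. We include the proof because our coefficients are only H\"older continuous.

\begin{lemma}\label{lem:flat}
Assume {\rm(E)}. If some blow-up of $\varphi$ at $y_0$ is a quadratic polynomial, then $\varphi$ is $C^{2,\alpha}$ near $y_0$.
\end{lemma}

\begin{proof}
Choose a compact convex neighbourhood $\K'$ of $\K$ and a ball $B$ centred at $y_0$ such that $F_Q$ is uniformly positive definite on $\bar B\times\K'$ and $D^2\varphi\in\K'$ a.e.\ in $B$. Let $Q_0\in\K$ be the Hessian of the quadratic blow-up, and let $\mathcal N\subset\operatorname{int}\K'$ be a closed ball centred at $Q_0$. Call a quadratic polynomial $P$ a \emph{$(y,r,\eps)$-approximation} if
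$$F(y,D^2P)=0\quad\text{and}\quad|\varphi-P|\le\eps r^2\ \text{ on }B_r(y).$$
We claim there are $\vartheta,\eps_0\in(0,1)$ and $C$ with the following property. Let $P$ be such an approximation, with $y\in\frac12B$, $D^2P\in\mathcal N$, $\eps\le\eps_0$ and $r^\alpha\le\eps_0\eps$. Then there is a $(y,\vartheta r,\vartheta^\alpha\eps)$-approximation $P'$ with $|D^2P'-D^2P|\le C\eps$.

Otherwise we find counterexamples with $\eps_j\to0$, $r_j^\alpha/\eps_j\to0$, $y_j\to\bar y$ and $Q_j=D^2P_j\to\bar Q$. The functions $w_j(\xi)=(\varphi-P_j)(y_j+r_j\xi)/(\eps_jr_j^2)$ satisfy $|w_j|\le1$ and
\begin{equation}\label{wj}
F(y_j,Q_j+\eps_jD^2w_j)-F(y_j,Q_j)=O(r_j^\alpha)=o(\eps_j)\quad\text{a.e. in }B_1.
\end{equation}
Since $\K'$ is convex, this is a uniformly elliptic linear equation $a_j:D^2w_j=o(1)$. By the Krylov--Safonov estimate \cite[Corollary 9.24]{GT}, a subsequence converges locally uniformly to a function $w$.

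Suppose a quadratic polynomial $R$ touches $w$ strictly from above. Jensen's lemma gives points at which \eqref{wj} holds and $D^2w_j\le D^2R+o(1)I$. By monotonicity of $F(y_j,\cdot)$ on $\K'$, we obtain $F_Q(\bar y,\bar Q):D^2R\ge0$. The same argument applies from below, so $w$ solves $F_Q(\bar y,\bar Q):D^2w=0$.

The second order Taylor polynomial $w_0$ of $w$ at $0$ therefore satisfies $|D^2w_0|\le C$ and $|w-w_0|\le C\vartheta^3\le\frac12\vartheta^{2+\alpha}$ on $B_\vartheta$, for constants $C$ and $\vartheta$ depending only on $n$, $\alpha$ and the ellipticity. There are $t_j\to0$ with $F(y_j,Q_j+\eps_j(D^2w_0+2t_jI))=0$. For large $j$, rescaling $w_0+t_j|\xi|^2$ and adding $P_j$ gives the required $P'$. This contradiction proves the claim.

Now fix $\eps\le\eps_0$ such that $C\eps/(1-\vartheta^\alpha)$ is less than half the radius of $\mathcal N$. For a small $r$ in the blow-up sequence, we have $r^\alpha\le\eps_0\eps$, and $\varphi$ is within $\frac12\eps r^2$ of a polynomial with Hessian $Q_0$ on $B_{2r}(y_0)$. Changing this Hessian by $O(|y-y_0|^\alpha)I$ gives a $(y,r,\eps)$-approximation for every $y$ close to $y_0$. The claim can be iterated indefinitely. It gives $\varphi$ a second order expansion at each such $y$, with a uniform error of order $2+\alpha$.
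\end{proof}

\begin{proposition}\label{prop:rigid}
Let $(\sigma,\K)$ be admissible, and assume one of the following:
\begin{enumerate}
\item[\rm(i)] $n\le3$;
\item[\rm(ii)] there is a matrix $A_0$ such that $A>A_0$ for $\sigma$-a.e.\ $A$, and $Q+A_0\ge0$ for all $Q\in\K$.
\end{enumerate}
Then every solution $\psi$ of \eqref{frozen} has a quadratic blow-up at the origin. Consequently, {\rm(E)} implies that $\varphi$ is $C^{2,\alpha}$ near $y_0$.
\end{proposition}

\begin{proof}
A blow-up at the origin of a blow-up of $\varphi$ is again a blow-up of $\varphi$. So the last statement follows from the first and Lemma \ref{lem:flat}.

The case $n=1$ is trivial. If $n=2$, each difference $\psi(\cdot+e)-\psi$ is globally Lipschitz and solves a uniformly elliptic linear equation. It is therefore affine, and $\psi$ is quadratic. The case $n=3$ is proved in Appendix \ref{app}.

Assume (ii). Adding $\frac12A_0\xi\cdot\xi$ to $\psi$, we may take $A_0=0$. Then $\K$ lies in a set $\mathcal D=\{0\le Q\le bI\}$, and $G_\sigma'\ge\int\cof A\,d\sigma>0$ on $\mathcal D$. For $Q>0$ and $W=Q+A$ we have $W^{-1}\le Q^{-1}$, and so
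\begin{align*}
G_\sigma''(Q)[C,C]&=\int\det W\,\big[(\tr W^{-1}C)^2-\tr(W^{-1}CW^{-1}C)\big]\,d\sigma\\
&\ge-\tr\big(G_\sigma'(Q)\,CQ^{-1}C\big).
\end{align*}
Let $Q\in\mathcal D$, and apply this at $Q+\eta I=:P^{-1}$. For small $\eta>0$ we have $G_\sigma'(Q+\eta I)\le\frac32G_\sigma'(Q)$ and $G_\sigma''(Q+\eta I)=G_\sigma''(Q)+O(\eta)$. Also $\tr(G_\sigma'(Q)CPC)\ge c_0|C|^2$, with $c_0>0$ independent of $\eta$. Hence, for a small fixed $\eta$,
$$G_\sigma''(Q)[C,C]+2\tr\big(G_\sigma'(Q)\,CPC\big)\ge0\qquad\text{for all }Q\in\mathcal D.$$
The left hand side is the second derivative of $\tilde G(P):=G_\sigma(P^{-1}-\eta I)$ in the direction $-PCP$. Thus $-\tilde G$ is concave and uniformly elliptic on the convex set $\{(b+\eta)^{-1}I\le P\le\eta^{-1}I\}$. The infimum of its tangent planes extends it to all symmetric matrices with the same properties.

The Legendre transform $U$ of $\psi+\frac\eta2|\xi|^2$ is $C^{1,1}$ and solves $\tilde G(D^2U)=g_0$ almost everywhere. By the Evans--Krylov theorem $U$ is quadratic, and hence so is $\psi$.
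\end{proof}

\subsection{Continuous optimal maps are smooth}
Let $X$ be bounded with smooth boundary, and assume $Y=\operatorname{int}\bar Y$. We also assume:
\begin{itemize}
\item[(L)] Whenever $X_=(y,k)$ is non-empty, it is connected, and the level set $\{x\in\bar X:D_yc(x,y)=k\}$ is transversal to $\partial X$.
\end{itemize}
In Example \ref{ex:curved}, this holds for every smooth bounded convex $X$. With congestion in mind, we let the densities depend on the potentials:
\begin{equation}\label{densities}
\bar\mu(x)=a(x,u(x)),\qquad\bar\nu(y)=b(y,\varphi(y)).
\end{equation}
Here $a$ and $b$ are positive and locally $C^{\ell,\alpha}$ on $\bar X\times\R$ and $Y\times\R$ respectively, with $\ell\ge0$ and $0<\alpha<1$. Prescribed $C^{\ell,\alpha}$ densities are a special case.

\begin{theorem}\label{thm:smooth}
Let $c$ be curved, assume {\rm(L)} and \eqref{densities}, and let $\bar\nu$ be bounded. Suppose that the model is nested or, equivalently, that $T$ is continuous. Then $T(X)$ is an open subset of $Y$ of full measure, $\varphi\in C^{1,1}_{loc}(T(X))$, and \eqref{local} is locally uniformly elliptic at $\varphi$ in $T(X)$. If $n\le3$ or $m=n+1$, then
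$$\varphi\in C^{\ell+2,\alpha}_{loc}(T(X)),\qquad u\in C^{\ell+2,\alpha}_{loc}(X),\qquad T\in C^{\ell+1,\alpha}_{loc}(X).$$
\end{theorem}

\begin{proof}
Fix $x_0\in X$ and let $y_0=T(x_0)$.

\emph{Step 1: the $C^{1,1}$ bound.} Put $\psi=c(x_0,\cdot)+\varphi$ and $U(q)=\max_{y\in\bar Y}[q\cdot y-\psi(y)]$, and let
$$q(x):=D_yc(x_0,T(x))-D_yc(x,T(x)).$$
For $x$ near $x_0$, the Hessian of $c(x_0,\cdot)-c(x,\cdot)$ is small. So \eqref{QG} gives
$$\psi(y')\ge\psi(T(x))+q(x)\cdot(y'-T(x))+\tfrac\delta2|y'-T(x)|^2\qquad(y'\in\bar Y).$$
Thus $DU(q(x))=T(x)$, and $|T(x_1)-T(x_2)|\le\delta^{-1}|q(x_1)-q(x_2)|$.

Since $T$ is Lipschitz near $x_0$, so is $q$, and
$$q(x)=-D^2_{yx}c(x_0,y_0)(x-x_0)+O(|x-x_0|^2).$$
Use orthonormal coordinates $x-x_0=(x',z)$, with $z$ in the kernel of this matrix. By Brouwer's fixed point theorem, for small $r$ there is $s>0$ such that $q$ maps each slice $\{|x'|\le r\}\times\{z\}$, $|z|\le r$, onto a set containing $B_s(0)$. In particular $U\in C^{1,1}(B_s)$, with $0\le D^2U\le\delta^{-1}I$.

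Let $E\subseteq B_s$ be a Borel set. As $q$ is Lipschitz, $q^{-1}(E)$ meets each slice in a set of $n$-dimensional measure at least $c_0|E|$. These points are sent by $T$ into $DU(E)$, so
$$c_1|E|\le\nu(DU(E))\le\|\bar\nu\|_\infty\int_E\det D^2U.$$
Hence $\det D^2U$ is bounded below, and $U$ is uniformly convex on $B_s$. Therefore $DU$ is a bi-Lipschitz map onto an open neighbourhood $O$ of $y_0$. We have $O\subseteq T(X)\subseteq\bar Y$, so $O\subseteq Y$. On $O$, the function $\psi$ equals the Legendre transform of $U$, and is $C^{1,1}$.

\emph{Step 2: the equation satisfies {\rm(E)}.} By Theorem \ref{thm:necessary},
$$L_y:=X_=(y,-D\varphi(y))=T^{-1}(y)\qquad\text{for every }y\in O.$$
By (L) and the implicit function theorem, the closures of $X_=(y,-p)$, for $(y,p)$ near $(y_0,D\varphi(y_0))$, form a smooth family of embeddings of one compact manifold with boundary. On $L_y$ we have $\bar\mu(x)=a(x,c(x,y)+\varphi(y))$. So \eqref{local} takes the form
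\begin{equation}\label{fullF}
\mathbf F(y,\varphi,D\varphi,D^2\varphi)=0\quad\text{a.e. near }y_0,
\end{equation}
where $\mathbf F$ is a polynomial in its last argument, with $C^{\ell,\alpha}$ coefficients. Set $F(y,Q)=\mathbf F(y,\varphi(y),D\varphi(y),Q)$. Then $F(y_0,\cdot)=G_\sigma-\bar\nu(y_0)$, where $\sigma$ is the image under $H(\cdot,y_0)$ of the measure on $L_{y_0}$ appearing in \eqref{G}.

Let $\K$ be the convex hull of the limits of $D^2\varphi(y)$ as $y\to y_0$ through points of twice differentiability. By \eqref{QG}, $D^2\varphi(y)+H(x,y)\ge2\delta I$ for $x\in L_y\cap X'$. Every point of $L_{y_0}$ is a limit of points of $L_y$. So $Q+H(x,y_0)>0$ for all $Q\in\K$ and $x\in L_{y_0}$. Thus $(\sigma,\K)$ is admissible, (E) holds, and the equation is uniformly elliptic near $y_0$.

\emph{Step 3: higher regularity.} If $n\le3$, Proposition \ref{prop:rigid} applies directly. If $m=n+1$, then $L_{y_0}$ is a connected curve, with unit speed parametrization $x(t)$. Letting $y'\to y_0$ in \eqref{curved} gives
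$$\Big|\frac{d}{dt}H(x(t),y_0)\xi\cdot\xi\Big|\ge2\kappa_0|\xi|^2,$$
locally uniformly in $t$. So $\frac d{dt}H(x(t),y_0)$ is a definite matrix, whose sign does not depend on $t$. Thus $H$ is strictly monotone along the curve, and condition (ii) holds with $A_0$ its limit at the lower end.

In both cases $\varphi$ is $C^{2,\alpha}$ near $y_0$. Difference quotients and Schauder estimates applied to \eqref{fullF} give $\varphi\in C^{\ell+2,\alpha}$. Since $D^2\varphi+H>0$, the implicit function theorem applied to $D_yc(x,T(x))+D\varphi(T(x))=0$ gives $T\in C^{\ell+1,\alpha}$. Finally, $Du(x)=D_xc(x,T(x))$.
\end{proof}

\section{A sufficient condition for nestedness in any dimension}\label{sec:crit}
In this section $Y$ is convex and $X=\R^n\times Z$, with $Z\subset\R^{m-n}$ open and bounded. We write $x=(x',z)$. As in Caffarelli's contraction theorem, the source is unbounded, and the hypothesis will bound the Hessian of its log-density from below. We assume that:
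\begin{itemize}
\item $c$ is smooth, and $\bar\mu$ is smooth and positive on $\bar X$;
\item $\delta I\le H\le\delta^{-1}I$ on $\bar X\times\bar Y$, for some $\delta>0$;
\item $x'\mapsto D_yc(x',z,y)$ is a diffeomorphism of $\R^n$ for all $(z,y)\in\bar Z\times\bar Y$.
\end{itemize}
The lower bound on $H$ is a normalization when $H$ is bounded, because adding a function of $y$ to $c$ affects neither $T$ nor nestedness.

Define $\chi(y,p,z)\in\R^n$ by $D_yc(\chi,z,y)=-p$, and set
$$A(y,p,z)=H(\chi,z,y),\qquad\rho(y,p,z)=\bar\mu(\chi,z)\,|\det D_p\chi|.$$
Then $G(y,p,Q)=\int_Z\det(Q+A)\,\rho\,dz$.

Suppose $\psi\in C^{1,1}_{loc}(Y)$ satisfies $D^2\psi\ge-\eps I$ with $\eps<\delta$. Then $c(x,\cdot)+\psi$ is strictly convex, so $y\mapsto\chi(y,D\psi(y),z)$ is injective. Its derivative is $D_p\chi\,(A+D^2\psi)$. Changing variables, we find for every Borel set $O\subseteq Y$ that
\begin{equation}\label{cov}
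\mu\big(\{x:\ c(x,\cdot)+\psi\text{ has a critical point in }O\}\big)=\int_OG(y,D\psi,D^2\psi)\,dy.
\end{equation}

The criterion involves a single constant, determined by $c$, $\mu$ and $Y$:
\begin{equation}\label{Lambda}
\Lambda:=\sup\Big[-\partial_e^2\log\rho+2\big|A^{-1/2}(\partial_eA)A^{-1/2}\big|_2^2+\big|A^{-1/2}(\partial_e^2A)A^{-1/2}\big|_1\Big].
\end{equation}
The supremum is over $(y,p,z)$ and unit vectors $e$. The derivative $\partial_e$ acts on $y$, and $|\cdot|_2$ and $|\cdot|_1$ are the Hilbert--Schmidt and trace norms. We assume $\Lambda<\infty$.

\begin{theorem}\label{thm:criterion}
Suppose that
\begin{equation}\label{hyp}
\bar\nu=\exp\big(\beta\varphi-\tfrac\Lambda2|y|^2-V_0\big)\quad\text{on }Y,
\end{equation}
with $\beta\ge0$ and $V_0:Y\to\R$ convex. Then $\varphi$ is convex and locally $C^{1,1}$ in $Y$, and $(c,\mu,\nu)$ is nested. The optimal map is locally Lipschitz, with $|DT|\le|D^2_{yx}c|/\delta$. If $V_0\in C^{\ell,\alpha}_{loc}(Y)$, then $\varphi\in C^{\ell+2,\alpha}_{loc}(Y)$ and $T\in C^{\ell+1,\alpha}_{loc}(X)$.
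\end{theorem}

For $\beta=0$, hypothesis \eqref{hyp} involves only the data: it says that $-D^2\log\bar\nu\ge\Lambda I$. It is a counterpart, for all $n$, of the lower bound on $\bar\nu$ in \cite[Corollary 4]{NP}, since both ask that $\nu$ be sufficiently concentrated. The case $\beta>0$ is designed for congestion.

\begin{example}[Agents with ideal points]\label{ex:ideal}
Let $c=\frac12S(z)(y-x')\cdot(y-x')$, with $S$ smooth and positive definite on $\bar Z$. An agent has an ideal point $x'$, and weighs deviations from it according to $z$. Here $\chi=y+S^{-1}p$, $A=S$ and $\rho=\bar\mu(\chi,z)/\det S$. The theorem therefore applies whenever, for some number $\Lambda$,
$$-D^2_{x'x'}\log\bar\mu\ \le\ \Lambda I\ \le\ -D^2\log\bar\nu.$$
This condition involves neither $S$ nor the dimensions. Since $\varphi$ is convex, $T(\cdot,z)$ is a proximal map, and so is $1$-Lipschitz for the norm defined by $S(z)$. For $S\equiv I$, this is Caffarelli's contraction theorem \cite{Ca00} with a bounded target.
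\end{example}

\begin{example}[Transport onto a graph]
Let $c=\frac12|x-(y,\Psi(y))|^2$, with $\Psi:\R^n\to\R^{m-n}$ smooth, and normalize $H$ by adding a large multiple of $|y|^2$. Then $\chi-p$ and $A$ depend only on $(y,z)$. So $\Lambda<\infty$ if $\log\bar\mu$ has bounded first and second derivatives in $x'$. Every smooth and sufficiently log-concave density on the graph is then reached by a smooth optimal map, whatever the shape of the graph.
\end{example}

We prove Theorem \ref{thm:criterion} by showing that the convex envelope of $\varphi$ is a supersolution of \eqref{local}, and then comparing total masses. Two lemmas are needed.

\begin{lemma}\label{lem:convex}
For each $p$, the function $(y,P)\mapsto\log G(y,p,P^{-1})+\frac\Lambda2|y|^2$ is convex on $Y\times\{P>0\}$.
\end{lemma}

\begin{proof}
Integrals of log-convex functions are log-convex, so we may fix $z$. We differentiate along a line in $(y,P)$, with $y'=e$. Put $Q=P^{-1}$, $C=Q'$ and $\Gamma=(Q+A)^{-1}$, and write $\|E\|^2=\tr(\Gamma E\Gamma E)$. Then $Q''=2CQ^{-1}C$, $\Gamma\le Q^{-1}$ and $\Gamma\le A^{-1}$. Hence
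\begin{align*}
(\log\det(Q+A))''&=\tr\big(\Gamma(2CQ^{-1}C+\partial_e^2A)\big)-\|C+\partial_eA\|^2\\
&\ge2\|C\|^2-\|C+\partial_eA\|^2+\tr(\Gamma\partial_e^2A)\\
&\ge-2\big|A^{-1/2}(\partial_eA)A^{-1/2}\big|_2^2-\big|A^{-1/2}(\partial_e^2A)A^{-1/2}\big|_1.
\end{align*}
Adding $\partial_e^2\log\rho+\Lambda|e|^2$ gives a non-negative number, by \eqref{Lambda}.
\end{proof}

For $0\le\eps<\delta$, let
$$\varphi_\eps=\varphi+\tfrac\eps2|y|^2,\qquad U_\eps(q)=\max_{y\in\bar Y}[q\cdot y-\varphi_\eps(y)].$$

\begin{lemma}\label{lem:super}
Assume \eqref{hyp}.
\begin{enumerate}
\item For every $p\in\R^n$, all maximizers of $p\cdot y-\varphi(y)$ over $\bar Y$ lie in $Y$.
\item Suppose $U_\eps$ is twice differentiable at $q$, $y_0=DU_\eps(q)\in Y$, and $P>D^2U_\eps(q)$. Then
$$G(y_0,\,q-\eps y_0,\,P^{-1}-\eps I)\le\bar\nu(y_0).$$
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, taking $\eps=0$ in the first and $p=q-\eps y_0$ in the second, we have a point $y_0$ with
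$$\varphi(y)\ge\varphi(y_0)+p\cdot(y-y_0)-\tfrac\eps2|y-y_0|^2\quad\text{on }\bar Y.$$
If $x\in X$, $p_x=-D_yc(x,y_0)$ and $y'\in\M(x)$, it follows that
\begin{equation}\label{near}
0\ge(p-p_x)\cdot(y'-y_0)+\tfrac{\delta-\eps}2|y'-y_0|^2.
\end{equation}

1. Suppose $y_0\in\partial Y$, and let $\mathbf n$ be an outer unit normal to $Y$ at $y_0$. The set of $x$ with $|p_x-p-\mathbf n|<r$ has $\mu$ measure at least $c_0r^n$, for $r\le1$. For these $x$, \eqref{near} gives
$$|y'-y_0|\le2r/\delta,\qquad0\le\mathbf n\cdot(y_0-y')\le2r^2/\delta.$$
Also $\varphi(y')\le\varphi(y_0)+c(x,y_0)-c(x,y')\le C$. The convex function $V_0$ is bounded below, so \eqref{hyp} shows that $\bar\nu$ is bounded on $\{\varphi\le C\}$. Comparing masses, we get $c_0r^n\le Cr^{n+1}$, which is false for small $r$.

2. Put $Q=P^{-1}-\eps I$. For small $\xi$, use the inequality
$$\varphi_\eps(y_0+\xi)\ge(q+P^{-1}\xi)\cdot(y_0+\xi)-U_\eps(q+P^{-1}\xi)$$
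and expand $U_\eps$ at $q$. This gives $\varphi(y_0+\xi)\ge\varphi(y_0)+p\cdot\xi+\frac12Q\xi\cdot\xi$ for $y_0+\xi$ in a small ball $B$ centred at $y_0$. For $0<\eta<\delta-\eps$, let
$$\psi(y_0+\xi)=\varphi(y_0)+p\cdot\xi+\tfrac12(Q-\eta I)\xi\cdot\xi.$$
The open sets $O_\tau=\{y\in B:\varphi<\psi+\tau\}$ contain $y_0$ and shrink to it as $\tau\downarrow0$.

Suppose $c(x,\cdot)+\psi$ has a critical point $y\in O_\tau$. By convexity, $y$ is its minimizer. As $\tau\to0$ we have $p_x\to p$ uniformly over such $x$, so \eqref{near} gives $\M(x)\subset B$. For $y'\in\M(x)$,
$$c(x,y')+\varphi(y')\le c(x,y)+\varphi(y)<c(x,y)+\psi(y)+\tau\le c(x,y')+\psi(y')+\tau.$$
Thus $y'\in O_\tau$. By \eqref{cov}, $\int_{O_\tau}G(y,D\psi,D^2\psi)\,dy\le\nu(O_\tau)$. Since $\bar\nu$ is continuous in $Y$, we conclude by dividing by $|O_\tau|$ and letting $\tau\to0$, then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
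Let $U=U_0$, and let $\hat\varphi=U^*\le\varphi$ be the convex envelope of $\varphi$. The set $\partial U(p)$ is the convex hull of the maximizers of $p\cdot y-\varphi(y)$. By Lemma \ref{lem:super}, it is contained in $Y$.

\emph{Step 1: $\hat\varphi\in C^{1,1}_{loc}(Y)$.} Let $U$ be twice differentiable at $q$, with $|q|\le R$, and let $y=DU(q)$. Then $\varphi(y)=q\cdot y-U(q)\le C_R$, so $\bar\nu(y)\le C_R$. Moreover, $\det(P^{-1}+A)\ge\delta^{n-1}\lambda_{\max}(P^{-1})$. So Lemma \ref{lem:super} gives $D^2U\ge c_RI$ almost everywhere in $B_R$, with $c_R>0$. The singular part of $D^2U$ is non-negative, so $U$ is uniformly convex on $B_R$. Its Legendre transform is therefore locally $C^{1,1}$ in $Y$.

\emph{Step 2: $\hat\varphi$ is a supersolution.} Let $\hat\varphi$ be twice differentiable at $y\in Y$, with $p=D\hat\varphi(y)$ and $Q=D^2\hat\varphi(y)\ge0$. We claim that
\begin{equation}\label{supersol}
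G(y,p,Q)\le\bar\nu(y).
\end{equation}
Write $y=\sum t_iy_i$ as a finite convex combination, with $t_i>0$, of maximizers $y_i\in Y$ of $p\cdot y-\varphi(y)$. Then $\hat\varphi(y)=\sum t_i\varphi(y_i)$. Fix $0<\eps<\delta$ and define
$$u_i(k)=\max_\xi\Big\{k\cdot\xi-\big[\varphi(y_i+\xi)-\varphi(y_i)-p\cdot\xi+\tfrac\eps2|\xi|^2\big]\Big\}.$$
This convex function differs from $U_\eps(p+\eps y_i+k)$ by an affine function of $k$. The square bracket is at least $\frac\eps2|\xi|^2$. So $u_i(0)=0$, and any maximizer $\xi_i$ satisfies $|\xi_i|\le2|k|/\eps$.

Put $\bar\xi=\sum t_i\xi_i$. Using $\varphi\ge\hat\varphi$ and convexity,
\begin{align*}
\sum t_iu_i(k)&\le k\cdot\bar\xi-\big[\hat\varphi(y+\bar\xi)-\hat\varphi(y)-p\cdot\bar\xi+\tfrac\eps2|\bar\xi|^2\big]\\
&\le\tfrac12(Q+\eps I)^{-1}k\cdot k+o(|k|^2).
\end{align*}
Hence $\sum t_iu_i(k)-\frac12(Q+\frac\eps2I)^{-1}k\cdot k$ has a strict local maximum at $k=0$. By Jensen's lemma there are points $k_j\to0$ at which all the $u_i$ are twice differentiable and $\sum t_iD^2u_i(k_j)\le(Q+\frac\eps2I)^{-1}$. Set
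$$P_i^j=D^2u_i(k_j)+(Q+\tfrac\eps4I)^{-1}-\sum_lt_lD^2u_l(k_j).$$
These matrices are bounded, and exceed $D^2u_i(k_j)$ by a fixed positive definite matrix. Moreover $DU_\eps(p+\eps y_i+k_j)\to y_i$. We apply Lemma \ref{lem:super} at the points $p+\eps y_i+k_j$ and pass to a subsequential limit. This gives $P_i>0$ with
$$\sum t_iP_i=(Q+\tfrac\eps4I)^{-1},\qquad G(y_i,p,P_i^{-1}-\eps I)\le\bar\nu(y_i).$$

Since $A\ge\delta I$, we have $P_i^{-1}-\eps I+A\ge(1-\eps/\delta)(P_i^{-1}+A)$. Now Lemma \ref{lem:convex} and \eqref{hyp} yield
\begin{align*}
\log G(y,p,Q+\tfrac\eps4I)+\tfrac\Lambda2|y|^2&\le\sum t_i\big[\beta\varphi(y_i)-V_0(y_i)\big]-n\log(1-\eps/\delta)\\
&\le\beta\hat\varphi(y)-V_0(y)-n\log(1-\eps/\delta).
\end{align*}
Letting $\eps\to0$ and using $\beta\hat\varphi\le\beta\varphi$ proves \eqref{supersol}.

\emph{Step 3: mass balance.} For each $x\in X$, the strictly convex function $c(x,\cdot)+\hat\varphi$ has a unique minimizer $\hat T(x)$ in $\bar Y$. It belongs to $\partial U(-D_yc(x,\hat T(x)))$, and hence to $Y$. By \eqref{cov} and \eqref{supersol},
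$$\hat T_\#\mu=G(y,D\hat\varphi,D^2\hat\varphi)\,dy\le\nu.$$
Both sides are probability measures, so they are equal. In particular, $\hat\varphi$ solves \eqref{local}.

The function $\hat\varphi$ is bounded below and $\hat\varphi\le\varphi\in L^1(\nu)$. So $-\hat\varphi$ is a Kantorovich potential, and $T=\hat T$ almost everywhere. The first order conditions give $D\varphi=D\hat\varphi$ almost everywhere in $Y$. The two functions agree at the points $y_i$, so $\varphi=\hat\varphi$ in $Y$.

If $y\in Y$ and $x\in X_=(y,-D\varphi(y))$, then $y$ minimizes $c(x,\cdot)+\hat\varphi$. It therefore also minimizes $c(x,\cdot)+\varphi$, and the model is nested. The Lipschitz bound follows from the $\delta$-convexity of $c(x,\cdot)+\varphi$.

\emph{Step 4: regularity.} Property (E) holds at every point of $Y$, with $\K=\{0\le Q\le CI\}$. Condition (ii) of Proposition \ref{prop:rigid} holds with $A_0=0$. Thus $\varphi\in C^{2,\alpha}_{loc}(Y)$, and we bootstrap as in Theorem \ref{thm:smooth}.
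\end{proof}

\section{Variational problems with congestion}\label{sec:var}

\subsection{Cournot--Nash equilibria with a multi-dimensional target}
Let $X,Y,c$ and $\mu$ be as in Section \ref{sec:crit}. Given $\theta>0$ and smooth functions $V$ and $W$, with $W$ symmetric, we minimize
\begin{equation}\label{CN}
\nu\mapsto\mathcal T_c(\mu,\nu)+\theta\int_Y\bar\nu\log\bar\nu\,dy+\int V\,d\nu+\frac12\iint W\,d\nu\,d\nu
\end{equation}
over probability measures on $\bar Y$. Minimizers exist by lower semicontinuity and are Cournot--Nash equilibria \cite{BC}. The functional need not be convex.

\begin{theorem}\label{thm:CN}
Suppose that
$$D^2V(y)+D^2_{yy}W(y,y')\ge\theta\Lambda I\qquad\text{for all }y,y'\in Y.$$
Then, for every minimizer $\nu$ of \eqref{CN}, the model $(c,\mu,\nu)$ is nested. The density $\bar\nu$ is positive and $C^\infty$ in $Y$, the map $T$ is $C^\infty$ in $X$, and the price is a smooth convex solution of
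$$\theta\log G(y,D\varphi,D^2\varphi)=\varphi-V-\int W(\cdot,y')\,d\nu(y').$$
\end{theorem}

\begin{proof}
Let $\Phi=V+\int W(\cdot,y')\,d\nu(y')$. It suffices to show that $\bar\nu=e^{(\varphi-\Phi)/\theta}$ for some Kantorovich potential $-\varphi$. Indeed, \eqref{hyp} then holds with $\beta=1/\theta$ and the smooth convex function $V_0=\Phi/\theta-\frac\Lambda2|y|^2$. This optimality condition is standard on compact sets \cite{BC}. Since $X$ is unbounded, we give a proof.

The first two terms of \eqref{CN} are convex. Perturbing $\nu$ along segments, we see that it also minimizes
$$I(\nu')=\mathcal T_c(\mu,\nu')+\theta\int\bar\nu'\log\bar\nu'+\int\Phi\,d\nu'.$$
Consider maximizing $D(\varphi)=\int\min_{\bar Y}[c(x,\cdot)+\varphi]\,d\mu$ subject to $\int_Ye^{(\varphi-\Phi)/\theta}\le1$. Passing to the double $c$-transform, we may assume that $\varphi+\frac1{2\delta}|y|^2$ is convex. Along a maximizing sequence, $\inf\varphi$ is bounded below, because $D(\varphi)\le\inf\varphi+C$. The constraint and semiconvexity bound $\varphi$ locally from above. So a subsequence converges locally uniformly in $Y$. By Fatou's lemma, the lower semicontinuous extension $\varphi$ of the limit is a maximizer, and it saturates the constraint.

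Perturb $\varphi$ by $t\zeta$, with $\zeta\in C(\bar Y)$, and add a constant to restore the constraint. The minimizer $T(x)$ of $c(x,\cdot)+\varphi$ is unique for almost every $x$, so the first variation gives $T_\#\mu=\nu_*:=e^{(\varphi-\Phi)/\theta}dy$. Thus $-\varphi$ is a Kantorovich potential for $(\mu,\nu_*)$, and $I(\nu_*)=D(\varphi)$. For every $\nu'$ of finite entropy, duality gives
$$I(\nu')\ge D(\varphi)+\theta\int\log\frac{d\nu'}{d\nu_*}\,d\nu'.$$
So $\nu_*$ is the only minimizer of $I$, and $\nu=\nu_*$.
\end{proof}

In Example \ref{ex:ideal}, the hypothesis holds whenever
$$-\theta D^2_{x'x'}\log\bar\mu(x)\le\kappa I\le D^2V(y)+D^2_{yy}W(y,y')$$
for some constant $\kappa$. Unlike the result without congestion in \cite[Section 3.3]{NP}, Theorem \ref{thm:CN} needs no outward gradient condition on $\partial Y$.

\subsection{Congestion on either marginal}
We return to a bounded connected $X$. Consider the functionals
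\begin{align*}
\mathcal F(\nu)&=\int_Yf(\bar\nu)\,dy+\int V\,d\nu+\frac12\iint W\,d\nu\,d\nu,\\
\mathcal G(\mu)&=\int_Xg(\bar\mu)\,dx.
\end{align*}
Here $V$ and $W$ are as above. The functions $f$ and $g$ are continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with positive second derivatives, and $f'$ and $g'$ map $(0,\infty)$ onto $\R$.

\begin{corollary}\label{cor:congestion}
Let $X,Y$ and $c$ be as in Theorem \ref{thm:smooth}, with $n\le3$ or $m=n+1$. Minimize \eqref{J} in $\nu$, in $\mu$, or in both, and assume that any fixed marginal has a density which is smooth and positive up to the boundary. Then, at each minimizer, exactly one of the following holds:
\begin{enumerate}
\item the model is not nested, and $T$ is discontinuous;
\item the model is nested, $T$, $u$ and $\bar\mu$ are $C^\infty$ in $X$, and $v$ and $\bar\nu$ are $C^\infty$ in the open set $T(X)$, which has full measure in $Y$.
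\end{enumerate}
\end{corollary}

\begin{proof}
The optimality conditions for the free marginals (see \cite{BC} and \cite[Sections 3.1 and 3.4]{NP}) are
$$\bar\nu=(f')^{-1}(C_1+\varphi-\Phi),\qquad\bar\mu=(g')^{-1}(C_2-u),$$
with $\Phi$ as in the previous proof. These have the form \eqref{densities} with smooth $a$ and $b$, and $\bar\nu$ is bounded. We conclude by Theorems \ref{thm:equivalence} and \ref{thm:smooth}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:rigid} for three dimensional targets}\label{app}
Let $n=3$ and let $\psi$ solve \eqref{frozen}. We may assume that $\sigma$ is a probability measure. After adding a quadratic polynomial to $\psi$, we may also assume that $\int A\,d\sigma=0$, $\psi(0)=0$ and $D\psi(0)=0$. Expanding the determinant, the equation for $Q=D^2\psi$ becomes
\begin{equation}\label{3d}
\det Q+B:Q=\kappa,\qquad B:=\int\cof A\,d\sigma,
\end{equation}
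for some constant $\kappa$. The matrix $B$ can have any signature.

Let $\Omega=\K+\{Q\ge0\}$, a closed convex set. By admissibility, both
$$Q=\int(Q+A)\,d\sigma\qquad\text{and}\qquad M(Q):=\cof Q+B=G_\sigma'(Q)$$
are positive definite on $\Omega$. We distinguish two cases according to the sign of
$$\lambda:=\kappa^2+4\det B.$$
Up to normalization, this is Hitchin's invariant \cite{Hitchin} of the three-form on $\R^6$ which defines \eqref{3d}, and the function $h$ below is the associated quadratic form.

If $Q\in\Omega$ satisfies \eqref{3d} and $M=M(Q)$, then
\begin{align}
&S:=\cof M=\kappa Q-QBQ+\cof B,\label{id1}\\
&4B+(\kappa I-2BQ)S^{-1}(\kappa I-2QB)=\lambda S^{-1},\label{id2}\\
&\det(aI-BQ)=a\det M\qquad\text{whenever }a^2-\kappa a-\det B=0.\label{id3}
\end{align}
To see this, note that a change of variables $\xi=L\tilde\xi$ preserves the form of \eqref{3d}, with
$$\tilde Q=L^TQL,\qquad\tilde B=(\det L)^2L^{-1}BL^{-T},\qquad\tilde\kappa=(\det L)^2\kappa.$$
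It preserves the sign of $\lambda$ and the validity of the identities. So we may take $Q=I$ and $B=\operatorname{diag}(b_1,b_2,b_3)$. Then $\kappa=1+b_1+b_2+b_3$ and $M=I+B$, and the identities follow by direct expansion. In this normalization we also have
\begin{equation}\label{id4}
(\tr M)^2-2\tr(M^2)=4\det M-\lambda.
\end{equation}

\subsection*{The case $\lambda\le0$}
At $Q=I$, the second derivative of the left hand side of \eqref{3d} in the direction $C$ is $(\tr C)^2-\tr(C^2)$. If $C\ne0$ and $M:C=0$, then $\tr C=(I-tM):C$ for every $t$. By the Cauchy--Schwarz inequality and \eqref{id4},
$$(\tr C)^2\le\Big(3-\frac{(\tr M)^2}{\tr(M^2)}\Big)\tr(C^2)<\tr(C^2).$$
So the level set \eqref{3d} has definite second fundamental form at each of its points in $\Omega$, and the closed set
$$\mathcal C=\{Q\in\Omega:\det Q+B:Q\ge\kappa\}$$
is locally convex. It is also connected: two of its points can be translated by $tI$ within $\mathcal C$, and joined by a segment when $t$ is large. By Tietze's theorem \cite[Theorem 4.4]{Valentine}, a closed, connected, locally convex set is convex.

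Let $\mathcal N$ be the set of solutions of \eqref{3d} in $\K$. Convexity of $\mathcal C$ gives $M(Q_0):(Q-Q_0)\ge0$ for all $Q,Q_0\in\mathcal N$. So the concave, uniformly elliptic operator
$$Q\mapsto\min_{Q_0\in\mathcal N}M(Q_0):(Q-Q_0)$$
vanishes on $\mathcal N$. By the Evans--Krylov theorem, $\psi$ is quadratic.

\subsection*{The case $\lambda>0$}
Write $p=D\psi(\xi)$ and $Q=D^2\psi(\xi)$, and set
$$h=\kappa\,\xi\cdot p-Bp\cdot p+(\cof B)\xi\cdot\xi,\qquad r=p-Q\xi.$$
The function $h$ is locally Lipschitz, with $|h|\le C|\xi|^2$ and $|Dh|\le C|\xi|$.

\emph{Step 1: two identities.} By \eqref{id1},
$$Dh=2S\xi+(\kappa I-2QB)r,\qquad h=S\xi\cdot\xi+\xi\cdot(\kappa I-2QB)r-Br\cdot r.$$
Using \eqref{id2} and $S^{-1}=M/\det M$, we get
\begin{equation}\label{gradh}
M\,Dh\cdot Dh=4h\det M+\lambda\,Mr\cdot r.
\end{equation}
The columns of $M$ are divergence free in the sense of distributions, by Piola's identity. So are those of $MQ$, since \eqref{3d} gives $MQ=(\kappa-B:Q)I+BQ$. Now
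$$M\,Dh=M\big(\kappa p+2(\cof B)\xi\big)+MQ\,(\kappa\xi-2Bp),$$
and the two vector fields in brackets are Lipschitz. Hence
\begin{equation}\label{laph}
\dv(M\,Dh)=2\tr(MS)=6\det M.
\end{equation}

\emph{Step 2: $h\ge c_0|\xi|^2$ near the origin.} Let $a$ be a non-zero root of $a^2-\kappa a-\det B=0$; the roots are real and distinct since $\lambda>0$. Define
$$\pi=a\xi-Bp,\qquad\pi'=p+a^{-1}(\cof B)\xi.$$
Then $h=\pi\cdot\pi'$ and, by \eqref{id1}, $(D\pi)^TD\pi'=S$, which is uniformly positive definite. By \eqref{id3}, the Jacobian of the Lipschitz map $\pi$ has constant sign and is bounded away from zero.

Up to a reflection, $\pi$ is therefore a map of bounded length distortion \cite{MV}. This means that it is open and discrete, and changes the length of every path by a factor between $1/L_0$ and $L_0$, for some constant $L_0$. For an open discrete map, the origin has a neighbourhood $N$ with the following properties \cite[Sections I.4 and II.3]{Rickman}: $\pi(N)$ is a ball centred at $0$; $\pi^{-1}(0)\cap N=\{0\}$; and paths in $\pi(N)$ can be lifted to $N$ from any preimage of their initial point.

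Given $\xi\in N$, lift the segment from $\pi(\xi)$ to $0$. We obtain a path $\gamma:[0,1]\to N$ with
$$\gamma(0)=0,\qquad\gamma(1)=\xi,\qquad\pi(\gamma(t))=t\,\pi(\xi).$$
It is Lipschitz with constant $L_0|\pi(\xi)|$, so $|\xi|\le L_0|\pi(\xi)|$.

Let $E$ be the null set where $D\psi$ is not differentiable or \eqref{frozen} fails. Then $\pi(E)$ is null. Preimages of null sets under $\pi$ are also null, by the area formula. So for almost every $\xi\in N$, we have $\gamma(t)\notin E$ for almost every $t$. For such $\xi$, the chain rule gives $D\pi(\gamma)\dot\gamma=\pi(\xi)$, and
$$h(\xi)=\int_0^1\pi(\xi)\cdot D\pi'(\gamma)\dot\gamma\,dt=\int_0^1S\dot\gamma\cdot\dot\gamma\,dt\ge c_1|\pi(\xi)|^2\ge c_0|\xi|^2.$$
By continuity, the resulting bound on $h$ holds throughout $N$.

\emph{Step 3: blow-ups are homogeneous.} By \eqref{gradh} and \eqref{laph}, on $N\setminus\{0\}$,
$$\dv\big(h^{-3/2}M\,Dh\big)=-\tfrac32\lambda\,h^{-5/2}\,Mr\cdot r.$$
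The vector field on the left is $O(|\xi|^{-2})$. Fix a ball $B_{2s}\subset N$. Test the identity with a cut-off which is supported in $B_{2s}\setminus B_\eps$ and equals one on $B_s\setminus B_{2\eps}$, and let $\eps\to0$. We obtain
$$\int_{B_s}|\xi|^{-5}|D\psi-D^2\psi\,\xi|^2\,d\xi<\infty.$$
This integral is scale invariant, and $r$ passes to weak limits. So any blow-up $\psi_0$ of $\psi$ at the origin satisfies $D^2\psi_0\,\xi=D\psi_0$. That is, $\psi_0$ is homogeneous of degree two.

\emph{Step 4: homogeneous solutions are quadratic.} Let $\psi_1$ be a blow-up of $\psi_0$ at a point $\xi_0\ne0$. Passing to the limit in $D^2\psi_0\,\xi=D\psi_0$ shows that $D^2\psi_1\,\xi_0$ is constant. So $\psi_1$ is a quadratic polynomial plus a function of two variables. Each difference $\psi_1(\cdot+e)-\psi_1$ is then, up to an affine function, a globally Lipschitz solution of a uniformly elliptic equation in the plane. By Nirenberg's estimate it is affine, and so $\psi_1$ is quadratic.

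By Lemma \ref{lem:flat} and Schauder theory, $\psi_0$ is smooth away from the origin. Each derivative $\partial_e\psi_0$ is thus a $W^{2,2}_{loc}(\R^3)$ solution of $M(D^2\psi_0):D^2w=0$, and is homogeneous of degree one. Han, Nadirashvili and Yuan \cite{HNY} proved that every such solution of a uniformly elliptic equation in $\R^3$ with bounded measurable coefficients is linear. Hence $\psi_0$ is a quadratic polynomial. \qed

\end{document}
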